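\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\hh}{\hat{h}_\phi}
\newcommand{\Orb}{\mathcal{O}^-(\gamma)}
\newcommand{\LL}{\mathcal{L}}

\title{Roth's Exponent for Iterated Preimages in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a non-isotrivial rational map of degree $d\geq2$ over a function field of characteristic $p$, and let $\gamma$ be any rational point. We prove that the diophantine approximation exponents of the points of $\phi^{-m}(\gamma)$ are bounded independently of $m$: all but finitely many iterated preimages have exponent at most $d+1+\epsilon$. If $\phi$ is tame, for instance if $p>d$, we obtain the optimal bound $2+\epsilon$, and examples show that this can fail without tameness. The previous bound, due to Hindes for points $\gamma$ that are not post-critical, was $\lceil d^m/2\rceil+1$.
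\end{abstract}
\maketitle

\section{Introduction}

The approximation exponent of a real irrational number measures how closely rationals of a given height can approach it. For an algebraic number, Liouville bounded the exponent by the degree, and Roth showed that it equals $2$. Silverman \cite{Sil} applied Roth's theorem to the iterated preimages of a point under a rational map, and deduced that numerators and denominators in an orbit usually grow at the same rate.

We study these exponents in characteristic $p>0$. Throughout, $K$ is the function field of a smooth projective curve over an algebraically closed field $k$ of characteristic $p$; the basic example is $\overline{\mathbb{F}}_p(t)$. Places $v$ of $K$ have value group $\mathbb{Z}$, we put $|\cdot|_v=e^{-v(\cdot)}$, and $h$ is the resulting Weil height on $\overline{K}$. For $\alpha\in\overline{K}\setminus K$, let $\deg(\alpha)=[K(\alpha):K]$ and
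\[
E_v(\alpha)=\max_{v'|v}\ \limsup_{r\in K,\ h(r)\to\infty}\frac{v'(\alpha-r)}{h(r)},\qquad E(\alpha)=\sup_v E_v(\alpha),
\]
where $v'$ runs over the extensions of $v$ to $K(\alpha)$. If $\alpha$ is separable, then it lies in almost every completion of $K$, and $E(\alpha)\geq2$ by Dirichlet's argument.

The Liouville bound $E(\alpha)\leq\deg(\alpha)$ still holds, but Mahler \cite{Mah} showed that it can be attained. Osgood \cite{Osg}, Voloch \cite{Vol}, and Lasjaunias and de Mathan \cite{LdM} roughly halved it outside a special class of elements. Kim, Thakur and Voloch \cite{KTV} showed that, under a Vojta-type conjecture, sufficiently general elements have exponent approaching $2$. In dynamics, Hindes built on \cite{CHT} to prove the following. Recall that $\phi\in K(z)$ is \emph{isotrivial} if it is conjugate over $\overline{K}$ to a map with coefficients in $k$.

\begin{theorem}[{\cite[Theorem 1.2]{Hin}}]\label{thm:hindes}
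Let $K=\overline{\mathbb{F}}_p(t)$ and $v=\ord_\infty$. Suppose that $\phi\in K(z)$ is non-isotrivial of degree $d\geq2$ and that $\gamma\in\PP(K)$ is not post-critical. For $m\gg0$, every irrational $\alpha\in\phi^{-m}(\gamma)$ satisfies $E_v(\alpha)\leq\lceil d^m/2\rceil+1$.
\end{theorem}

Our main result replaces this exponential bound by Roth's exponent, up to $\epsilon$. Let $\CC_w$ be the completed algebraic closure of $K_w$. We call $\phi$ \emph{tame} if, for every place $w$ and all $M_1,M_2\in\mathrm{PGL}_2(\CC_w)$, the reduction of $M_1\circ\phi\circ M_2$ is constant or separable. By \cite[Corollary 7.13]{Fab}, this is the usual notion of tameness in non-archimedean dynamics, imposed at each place. Every map of degree $d<p$ is tame, as is $z^d+c$ when $p\nmid d$. Write $\Orb=\bigcup_{m\geq0}\phi^{-m}(\gamma)$.

\begin{theorem}\label{thm:roth}
Let $\phi\in K(z)$ be non-isotrivial of degree $d\geq2$, and let $\gamma\in\PP(K)$. Suppose that $p>d$, or more generally that $\phi$ is tame. Then for every $\epsilon>0$,
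\[2\leq E(\alpha)\leq 2+\epsilon\]
for all but finitely many $\alpha\in\Orb$.
\end{theorem}

If $\gamma$ is not periodic, this says that $\max_{\alpha\in\phi^{-m}(\gamma)}E(\alpha)\to2$ as $m\to\infty$. Without tameness we still obtain a bound that depends only on $d$. Let $\hh$ be the canonical height of $\phi$, and call a sequence $(\alpha_n)$ in $\Ks$ \emph{small} if $\deg(\alpha_n)\to\infty$ and $\hh(\alpha_n)\to0$.

\begin{theorem}\label{thm:bounded}
Let $\phi\in K(z)$ be any non-isotrivial map of degree $d\geq2$. Put $d^*=d$ if $\phi$ is a polynomial, and $d^*=d+1$ otherwise.
\begin{enumerate}
\item Every small sequence satisfies $\limsup E(\alpha_n)\leq d^*$.
\item For $\gamma\in\PP(K)$ and $\epsilon>0$, all but finitely many $\alpha\in\Orb$ satisfy $E(\alpha)\leq d^*+\epsilon$. In particular, $E$ is bounded on $\Orb\setminus\PP(K)$.
\end{enumerate}
\end{theorem}

The following examples show that tameness cannot be dropped from Theorem \ref{thm:roth}, in any characteristic, and that Theorem \ref{thm:bounded}(1) is sharp for polynomials of $p$-power degree.

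\begin{proposition}\label{prop:examples}
Let $K=k(t)$, let $v=\ord_\infty$, and let $q$ be a power of $p$.
\begin{enumerate}
\item Let $q\geq3$ and let $N\geq1$ be prime to $p$. The map $\phi=z+tz^q+z^{q^2}$ is non-isotrivial, $t^{-N}$ is not post-critical, and for every $m\geq1$ some $\alpha\in\phi^{-m}(t^{-N})$ of degree $q^{2m}$ has $E_v(\alpha)\geq q-\frac{q}{N(q-1)}$.
\item The non-isotrivial map $\phi=tz+z^q$ has a small sequence with $E_v(\alpha_n)\to q$.
\end{enumerate}
\end{proposition}

Hindes used Theorem \ref{thm:hindes} to confine the limit points of the ratio below to $[\frac12,2]$, when $0$ and $\infty$ are not post-critical. With Theorem \ref{thm:bounded} in its place, Silverman's argument gives the limit itself. A point $\gamma$ is \emph{exceptional} if $\Orb$ is finite.

\begin{corollary}\label{cor:limit}
Let $\phi\in k(t)(z)$ be non-isotrivial of degree at least two, and suppose that neither $0$ nor $\infty$ is exceptional. If $a\in\PP(k(t))$ has infinite orbit and $\phi^n(a)=a_n/b_n$ in lowest terms, then $\deg(a_n)/\deg(b_n)\to1$.
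\end{corollary}

\begin{remark}
We do not prove that $E(\alpha)$ is eventually \emph{equal} to $2$ in Theorem \ref{thm:roth}, although this holds in some cases (Remark \ref{rem:exact}). Nor do we determine which wild maps violate its conclusion, or whether $d+1$ can be lowered in Theorem \ref{thm:bounded}.
\end{remark}

\begin{remark}
The proofs rest on two constraints on an element of exponent greater than $\rho>2$ (Theorem \ref{thm:dioph}). First, no disk at any place can split its conjugates into two parts that each have proportion at least $1/\rho$. Second, no Galois element acting non-trivially can fix a proportion $2/\rho$ of them. Following \cite{Hin}, we use equidistribution at a place of bad reduction to exploit the first constraint. For tame maps, either this already gives the exponent $2$, or ramification supplies Galois elements that violate the second.
\end{remark}

Section \ref{sec:clusters} finds the required disks, and Section \ref{sec:ram} finds the Galois elements. In Section \ref{sec:dioph} we prove the two constraints and deduce the results on exponents. Section \ref{sec:orbits} contains the application to forward orbits.

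\section{Equidistribution and Clusters}\label{sec:clusters}

In this section and the next, $\phi\in K(z)$ is non-isotrivial of degree $d\geq2$. For each place $w$ we fix an embedding $\overline{K}\subset\CC_w$, and we let $\mu_w$ be the equilibrium measure of $\phi$ on the Berkovich projective line over $\CC_w$. A \emph{disk} is an open or closed Berkovich disk, possibly containing $\infty$, whose boundary point has Type II. The complement of a disk is a disk. Put
\[b_w=\sup_{U\text{ a disk}}\min\{\mu_w(U),\,1-\mu_w(U)\}\leq\tfrac12 .\]
We call $w$ \emph{bad} if no conjugate of $\phi$ over $\CC_w$ has good reduction.

\begin{theorem}\label{thm:clusters}
If $w$ is bad, then $b_w\geq1/d^*$. Moreover, if $b<b_w$ and $(\alpha_n)$ is small, then there is a disk $U$ such that, for $n\gg0$, both $U$ and its complement contain more than $b\deg(\alpha_n)$ conjugates of $\alpha_n$.
\end{theorem}

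We use the following known results.

\begin{theorem}[{Baker \cite[Theorems 1.6 and 1.9]{Bak}}]\label{thm:baker}
There is a bad place. For each finite extension $L/K$, there is an $\epsilon>0$ such that only finitely many $x\in\PP(L)$ have $\hh(x)\leq\epsilon$.
\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`emes A and E]{FRL1}, \cite[Theorem 10.24]{BR}}]\label{thm:equi}
The measure $\mu_w$ satisfies $\phi^*\mu_w=d\mu_w$, its support is the Julia set, and it has no atoms if $w$ is bad. It is the weak limit of $d^{-n}(\phi^n)^*[\xi]$ for every point $\xi$ other than an exceptional point of Type I. It is also the weak limit of the uniform measures on the Galois orbits of any small sequence.
\end{theorem}

The \emph{level} of $\alpha\in\Orb$ is the least $m$ with $\phi^m(\alpha)=\gamma$. Conjugate points have the same level, and $\phi$ lowers a positive level by one.

\begin{lemma}\label{lem:small}
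For each $N$, only finitely many points of $\Orb$ have degree at most $N$. Every sequence of distinct points of $\Orb\cap\Ks$ is small.
\end{lemma}

\begin{proof}
Each level is finite, and a point of level $m$ has canonical height $\hh(\gamma)/d^m$. So it suffices to prove the first claim. If it fails, K\"onig's lemma gives points $\alpha_m$ of level $m$ and degree at most $N$ with $\phi(\alpha_{m+1})=\alpha_m$. The increasing fields $K(\alpha_m)$ then stabilize, contrary to Theorem \ref{thm:baker}.
\end{proof}

A \emph{direction} at a point $\zeta$ is a connected component of the complement of $\zeta$. Suppose that $\zeta$ has Type II. Then the image under $\phi$ of a direction at $\zeta$ is either a direction at $\phi(\zeta)$ or the whole line, and every direction at $\phi(\zeta)$ is contained in such an image; see \cite[Chapter 9]{BR}.

\begin{proof}[Proof of Theorem \ref{thm:clusters}]
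Write $\mu=\mu_w$. The boundary of a disk has measure zero, so the second assertion follows from Theorem \ref{thm:equi}. For the first we may assume that $b_w<1/2$. Note that $\mu(\phi(U))\leq d\mu(U)$ for every disk $U$, because $\phi^*\mu=d\mu$.

Any two closed disks of mass greater than $1/2$ meet. Since these disks are compact subtrees, they all have a common point $\zeta$. A closed disk that misses $\zeta$ has mass at most $1/2$, and hence at most $b_w$. Every direction at $\zeta$ is an increasing union of such disks, so it also has mass at most $b_w$. Thus there are at least three directions, and $\zeta$ has Type II.

Suppose that $\phi(\zeta)\neq\zeta$. The direction at $\phi(\zeta)$ containing $\zeta$ contains all but one of the directions at $\zeta$, so its mass is at least $1-b_w$. It lies in the image of a direction at $\zeta$, whence $1-b_w\leq db_w$. Suppose instead that $\phi(\zeta)=\zeta$. As $w$ is bad, $\zeta$ has another preimage. The direction containing that preimage maps onto the whole line, whence $1\leq db_w$. In both cases $b_w\geq1/(d+1)$.

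Finally, let $\phi$ be a polynomial, and let $B$ be a closed disk in the affine line containing the Julia set. Each $\phi^{-n}(B)$ is a finite disjoint union of disks. If it were a single disk for all $n$, then the boundary point of $B$ would have only one preimage under each $\phi^n$, and $\mu$ would be a point mass. So let $n$ be least such that $\phi^{-n}(B)$ has at least two components. Each of them maps onto the disk $\phi^{-(n-1)}(B)$, which has mass $1$. Each therefore has mass at least $1/d$, and $b_w\geq1/d$.
\end{proof}

\section{Ramification of Iterated Preimages}\label{sec:ram}

In this section $\phi$ is also tame. Rescaling near a point of ramification index $e$ gives the reduction $z^e$, so all ramification indices of $\phi$ are prime to $p$. In particular, $\phi$ is separable and $\Orb\subset\PP(\Ks)$.

\begin{theorem}\label{thm:galois}
Suppose that $b_w<1/2$ at some bad place $w$, and let $\eta>0$. For all but finitely many $\alpha\in\Orb$, some element of $\Gal(\Ks/K)$ moves at least one, and at most $\eta\deg(\alpha)$, of the conjugates of $\alpha$.
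\end{theorem}

The element will come from inertia. We first show that inertia moves few conjugates.

\begin{lemma}\label{lem:inertia}
For each $\eta>0$ there is a finite set $S$ of places such that, for all $\alpha\in\Orb$, every inertia element at a place outside $S$ moves at most $\eta\deg(\alpha)$ conjugates of $\alpha$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small}, choose $J$ such that all points of level $J$ have degree at least $(4d-4)/\eta$. Choose $S$ such that, outside $S$, the map $\phi$ has good and separable reduction $\bar\phi$, and the points of level at most $J$ have distinct reductions. Let $\sigma$ be an inertia element at a place outside $S$. It fixes all points of level at most $J$.

We claim that a forward orbit of $\bar\phi$ contains the reductions of at most two points of level $J$. Let $\bar x$ be the first such reduction, and let $\bar y=\bar\phi^i(\bar x)$ be another. If $i\leq J$, then $y$ has the same reduction as the point $\phi^i(x)$ of level $J-i$, which is impossible. Hence $\bar y$ lies in the forward orbit of $\bar\gamma$. So $\bar\gamma$ is periodic, and $\bar y$ is the unique point of its cycle that $\bar\phi^J$ sends to $\bar\gamma$. This proves the claim.

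Now suppose that $\sigma$ moves a conjugate $\beta$ of $\alpha$. Let $\beta_j$ be the point of level $j$ on the way from $\beta$ to $\gamma$, and take $j$ least with $\sigma\beta_j\neq\beta_j$. Then $j>J$, and $\beta_j$ and $\sigma\beta_j$ are distinct preimages of $\beta_{j-1}$ with the same reduction. That reduction is one of the at most $2d-2$ critical points of $\bar\phi$. By the claim, there are at most $4d-4$ possibilities for $\beta_J$. The map $\beta\mapsto\beta_J$ sends the conjugates of $\alpha$ onto a Galois orbit of size at least $(4d-4)/\eta$, with fibers of equal size. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:tame}
There is a finite separable extension $K'/K$ such that $K'(\alpha)/K'$ is tamely ramified for all $\alpha\in\Orb$.
\end{lemma}

\begin{proof}
At any place, $\phi$ is injective on every open disk $U$ without critical points. Indeed, choose coordinates on source and target so that $U$ is the open unit disk and $\phi=F/G$ has non-constant reduction. Write $\bar F=HF_0$ and $\bar G=HG_0$ with $F_0,G_0$ coprime. Then $F'G-FG'$ reduces to $H^2(F_0'G_0-F_0G_0')$, which is non-zero by tameness. Since $U$ has no critical points, this reduction does not vanish at $0$. Thus $H(0)\neq0$ and $F_0/G_0$ is unramified at $0$, which gives injectivity.

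Choose $K'$ so that $\mathrm{Aut}(\overline{K}/K')$ fixes every critical point. Let $\sigma$ be a wild inertia element at a place of $K'$, so that $|\sigma z-z|<|z|$ for all $z\in\overline{K}^*$. Suppose that $y\in\overline{K}$ and that $\sigma$ fixes $\phi(y)$. For each finite critical point $c\neq y$ we have $|\sigma y-y|<|y-c|$. So either $y$ is critical, or $y$ and $\sigma y$ lie in an open disk without critical points. In both cases $\sigma y=y$. By induction on the level, $\sigma$ fixes $\Orb$ pointwise.
\end{proof}

It remains to produce ramification outside $S$. For $p>d$, Ferraguti, Ingram and Pagano \cite{FIP} show that the field generated by all of $\Orb$ is infinitely ramified, unless $\phi$ is post-critically finite or $\gamma$ is exceptional. We need a statement about individual preimages, whose degrees may be far smaller than $d^m$. Our local input is the following dichotomy, which applies because $\phi$ is tame.

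\begin{theorem}[{Favre and Rivera-Letelier \cite[Th\'eor\`emes B and C]{FRL2}}]\label{thm:FRL}
Let $w$ be bad. Then either the Julia set lies in a segment, or $\mu_w(\PP(\CC_w))=1$ and $\phi$ has a repelling periodic point in $\PP(\CC_w)$.
\end{theorem}

In the first case $b_w=1/2$, since $\mu_w$ has no atoms. For a finite set $S$ of places, let $K_S\subset\Ks$ be the maximal tamely ramified extension of $K$ that is unramified outside $S$.

\begin{proposition}\label{prop:bog}
If $b_w<1/2$ at some bad place $w$, then $K_S$ contains no small sequence.
\end{proposition}

\begin{proof}
Suppose that $(x_n)$ is a small sequence in $K_S$. We will attach to it a Zariski dense set of points $(x_n,\partial x_n)$ of bounded height, and then contradict the product formula with an interpolation determinant.

Let $\pi\in K$ be a uniformizer at $w$, and let $\Omega$ be the closure in $\CC_w$ of $\bigcup_{p\nmid e}k((\pi^{1/e}))$. This field has value group $\mathbb{Z}_{(p)}$ and contains $K_S$. Let $\mathcal{J}$ be the set of Julia points in $\CC_w$. By Theorem \ref{thm:equi}, each point of $\mathcal{J}$ is a limit of conjugates of the $x_n$, so $\mathcal{J}\subset\Omega$.

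By Theorem \ref{thm:FRL}, we have $\mu_w(\mathcal{J})=1$, and there is a repelling periodic point $x_*\in\PP(\CC_w)$. Let its multiplier have valuation $-\kappa<0$. There are points of $\mathcal{J}\setminus\{x_*\}$ arbitrarily close to $x_*$. Take one, and repeatedly apply the local inverse of the first return map at $x_*$. Now pull the resulting sequence back to any of the infinitely many iterated preimages $x\in\CC_w$ of $x_*$. This gives points $z_j\in\mathcal{J}$ with
\begin{equation}\label{eq:progression}
w(z_j-x)=c+j\kappa/\nu\qquad(j\gg0),
\end{equation}
where $c$ is a constant and $\nu$ is a ramification index of an iterate, so that $p\nmid\nu$. In particular $\kappa\in\mathbb{Z}_{(p)}$. Let $q\geq1$ be the largest power of $p$ dividing $\kappa$.

Let $\partial$ be the $q$th Hasse derivative with respect to $\pi$. It extends canonically from $K$ to $\Ks$, where it commutes with the Galois action. On $K_S$ it is the restriction of the additive map $\sum c_r\pi^r\mapsto\sum\binom{r}{q}c_r\pi^{r-q}$ of $\Omega$, which we also call $\partial$. With $C_0=|\pi|_w^{-q}$, every $z\in\Omega^*$ satisfies
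\begin{equation}\label{eq:hasse}
|\partial z|_w\leq C_0|z|_w,\qquad \Big|\pi^q\,\frac{\partial z}{z}-\binom{w(z)}{q}\Big|_w<1 .
\end{equation}

\smallskip\noindent\textbf{Step 1:} \emph{The points $(x_n,\partial x_n)$ are Zariski dense in $\mathbb{A}^2$.} Otherwise they lie on a plane curve defined over $K$. By Galois invariance and continuity, this curve contains $(x,\partial x)$ for all $x\in\mathcal{J}$. Choose an iterated preimage $x$ of $x_*$ such that $(x,\partial x)$ is a smooth point of the underlying reduced curve over $\CC_w$. The slopes $\partial(z_j-x)/(z_j-x)$ of the chords then converge in $\PP(\CC_w)$ to the slope of the tangent line.

By Lucas's theorem, $\binom rq \bmod p$ is the digit of $r\in\mathbb{Z}_p$ in the place of $q$. Adding $\kappa/\nu$ to $r$ always changes this digit. So \eqref{eq:progression} and \eqref{eq:hasse} show that the slopes are bounded, and that consecutive slopes are at distance $C_0$. This is a contradiction.

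\smallskip\noindent\textbf{Step 2:} \emph{The heights $h(\partial x_n)$ are bounded.} Let $x\in K_S$ and let $u$ be a place of $K$. By the chain rule, $\partial$ is a $K$-linear combination of Hasse derivatives with respect to a uniformizer at $u$. Since $x$ is tamely ramified, we get $|\partial x|_u\leq C_u|x|_u$ as in \eqref{eq:hasse}, with $C_u$ independent of $x$.

For all but finitely many $u$, we have $u\notin S$ and $\pi-\pi(u)$ is a uniformizer. Then $x\in k((\pi-\pi(u)))$, so $\log^+|\partial x|_u\leq(q+1)\log^+|x|_u$. Averaging over conjugates and summing over $u$ gives $h(\partial x)\leq(q+1)h(x)+O(1)$. The heights $h(x_n)$ are bounded, so the claim follows.

\smallskip\noindent\textbf{Step 3:} \emph{Rational approximation of $\partial$.} Fix $R_0\geq1$ such that $\{x\in\mathcal{J}:|x|_w\leq R_0\}$ has mass greater than $5/6$, and put $C_1=C_0R_0$. Let $0<\delta<1$. Cover a compact subset of mass greater than $5/6$ by finitely many open disks of radius $\delta$, and apply Theorem \ref{thm:equi}. After passing to closed disks and discarding repetitions, we obtain $a_1,\dots,a_\ell\in\mathcal{J}$ with $|a_i|_w\leq R_0$ such that the disks $|z-a_i|_w\leq\delta$ are disjoint and together contain at least $5/6$ of the conjugates of $x_n$, for $n\gg0$. Call the points of these disks \emph{good}.

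We claim that there is an integer $N$ with the following property. For every finite set $\Sigma\subset\Omega$, there is an $f\in\CC_w(z)$ of degree at most $N$, finite at $\infty$, such that
\begin{equation}\label{eq:f}
|f(x)|_w\leq C_1\ \text{ for all }x\in\Sigma,\qquad |\partial x-f(x)|_w\leq C_1\delta\ \text{ for all good }x\in\Sigma.
\end{equation}
To see this, fix $\delta<\delta_1<\delta_2<\delta_3$ with $|a_i-a_j|_w\geq\delta_3$ for $i\neq j$. Fix $s$ such that $(\delta/\delta_1)^s$ and $(\delta_2/\delta_3)^s$ are at most $\delta$. Given $\Sigma$, choose $\theta\in\CC_w$ such that $|\theta|_w$ lies in $(\delta_1,\delta_2)$ and differs from all $|x-a_i|_w$ with $x\in\Sigma$. Set
\[f(z)=\sum_{i=1}^{\ell}\frac{\partial a_i}{1+((z-a_i)/\theta)^s}.\]
On $\Sigma$ every denominator has absolute value at least $1$, which gives the first bound. If $|x-a_i|_w\leq\delta$, then both $f(x)$ and $\partial x$ lie within $C_1\delta$ of $\partial a_i$. So we may take $N=\ell s$.

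\smallskip\noindent\textbf{Step 4:} \emph{The determinant.} Let $\psi=\psi_1/\psi_2$, in lowest terms, be an iterate of $\phi$ whose degree $M$ satisfies $(M^2-MN)\lfloor M/2\rfloor\geq M^3/3$. The functions $z^i\psi^j$ with $0\leq i,j<M$ are linearly independent, because $z$ has degree $M$ over $\CC_w(\psi)$. They therefore form a basis of
\[V=\{P/\psi_2^{M-1}: P\in\CC_w[z],\ \deg P<M^2\}.\]
By Step 1, we can choose $M^3$ terms $\xi$ of the sequence $(x_n)$, as far along as we wish and not poles of $\psi$, such that
\[\Delta=\det\big(\xi^i\,\psi(\xi)^j\,(\partial\xi)^l\big)\neq0 .\]
Here the rows are indexed by $\xi$ and the columns by $0\leq i,j,l<M$. We take the terms so far along that at least $5/6$ of the conjugates of each are good, and that $\hh(\psi(\xi))=M\hh(\xi)\leq1$. By Step 2,
\[h(\xi)+h(\psi(\xi))+h(\partial\xi)\leq C_2,\]
where $C_2$ does not depend on $\delta$ or $M$.

Let $L\subset K_S$ be a finite extension of $K$ containing the chosen terms. For every place $u$ and every $K$-embedding $\iota:L\to\CC_u$,
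\[\log|\iota\Delta|_u\leq B_\iota:=M\sum_\xi\big(\log^+|\iota\xi|_u+\log^+|\iota\psi(\xi)|_u+\log^+|\iota\partial\xi|_u\big).\]

We improve this when $u=w$. Take $f=f_1/f_2$, in lowest terms, as in Step 3 for $\Sigma=\{\iota\xi\}$. Let $V'\subset V$ be defined by the condition $f_2^M\mid P$. It has codimension at most $MN$, and $f^lV'\subset V$ for $0\leq l<M$. The module spanned by the $z^i\psi^j$ over the valuation ring of $\CC_w$ has a basis $Q_1,\dots,Q_{M^2}$ that contains a basis of $V'$. Without changing $|\iota\Delta|_w$, we may take the columns to be the values of $Q_i(z)y^l$ at the points $(z,y)=(\iota\xi,\partial\iota\xi)$.

Whenever $Q_i\in V'$, replace $Q_iy^l$ by $Q_i(y-f)^l$. The difference lies in $\bigoplus_{l'<l}Vy^{l'}$, so this change of basis is unipotent. By \eqref{eq:f}, the bound for each entry grows by a factor of at most $C_1^M$. It then shrinks by a factor $\delta^{M/2}$ if $\iota\xi$ is good, $Q_i\in V'$ and $l\geq M/2$. At least $M^3/3$ columns meet the last two conditions. If $t_\iota$ of the points $\iota\xi$ are not good, it follows that
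\[\log|\iota\Delta|_w\leq B_\iota+M^4\log C_1+\Big(\frac{M^3}{3}-t_\iota\Big)\frac M2\log\delta .\]
The average of $t_\iota$ over $\iota$ is at most $M^3/6$. Averaging over embeddings and summing over all places, we obtain from the product formula that
\[0\leq M^4\big(C_2+\log C_1+\tfrac1{12}\log\delta\big).\]
This is false if $\delta$ was chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
Take $S$ from Lemma \ref{lem:inertia} and $K'$ from Lemma \ref{lem:tame}, and let $S'$ be the set of places of $K'$ above $S$. If $\alpha\in\Orb$ is unramified outside $S$, then $\alpha\in\PP(K'_{S'})$. By Lemma \ref{lem:small} and Proposition \ref{prop:bog}, both applied over $K'$, there are only finitely many such $\alpha$. For every other $\alpha$, some inertia element outside $S$ moves a conjugate of $\alpha$, and Lemma \ref{lem:inertia} applies to it.
\end{proof}

\section{Diophantine Approximation}\label{sec:dioph}

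The next theorem involves no dynamics. It takes the place of the cross-ratio criterion of Osgood and Voloch that is used in \cite{Hin}.

\begin{theorem}\label{thm:dioph}
Let $\alpha\in\overline{K}\setminus K$ have degree $D$, and suppose that $E(\alpha)>\rho>2$. Then $\alpha$ is separable, and the following hold.
\begin{enumerate}
\item For every place $w$ and every disk $U$ over $\CC_w$, either $U$ or its complement contains fewer than $D/\rho$ conjugates of $\alpha$.
\item If $\sigma\in\Gal(\Ks/K)$ moves some conjugate of $\alpha$, then it fixes fewer than $2D/\rho$ of them.
\end{enumerate}
\end{theorem}

Choose $\rho'>\rho$, a place $v$, and an extension $v'$ such that
\begin{equation}\label{eq:approx}
v'(\alpha-r)\geq\rho'h(r)
\end{equation}
for elements $r\in K$ of arbitrarily large height. Then $v'$ embeds $K(\alpha)$ in $K_v$. As $K_v/K$ is a separable extension, $\alpha$ is separable. Let $Z$ be its set of conjugates, and put $L=K(Z)$.

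We will turn one good approximation into a map of small degree that interpolates $Z$ at \emph{constant} points of a \emph{constant} curve. The construction is a form of Thue's method. The use of Frobenius in it is in the spirit of \cite{LdM}, and spaces that are almost stable under multiplication by the targets appear in the method of Steinmetz and Wang \cite{Wan}.

\begin{proposition}\label{prop:interp}
There are a smooth connected projective curve $Y/k$, a non-constant function $R\in L(Y)$ of some degree $n$, and effective divisors $\Delta_\beta$ on $Y$, for $\beta\in Z$, defined over $k$ and with disjoint supports, such that
\[R^*[\beta]\geq\Delta_\beta\qquad\text{and}\qquad\deg\Delta_\beta>\rho n/D .\]
\end{proposition}

\begin{proof}
Let $X/k$ be the curve with function field $L$, and let $g$ be its genus. Fix $x_0\in X(k)$ above $v'$, and put
\[T_\beta=\{\sigma x_0:\sigma\in\Gal(L/K),\ \sigma\alpha=\beta\}.\]
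The stabilizer of $x_0$ fixes $\alpha$, because $\alpha\in K_v$. So the $T_\beta$ partition the fiber $T$ over $v$ into $D$ sets of equal size. Let $r$ satisfy \eqref{eq:approx}, and let $H=[L:K]h(r)$ be its degree on $X$. The number $\lambda=\ord_x(r-\beta)$ is the same for all $\beta\in Z$ and $x\in T_\beta$, and
\begin{equation}\label{eq:lambda}
|T|\lambda=[L:K]\,v'(\alpha-r)\geq\rho'H .
\end{equation}

We make some choices that do not depend on $r$. Write $\LL(\cdot)$ for Riemann--Roch spaces and $\ell(\cdot)$ for their dimensions. Fix $\epsilon>0$ with $(1-\epsilon)\rho'>2$. Fix effective divisors $A_0$ and $A$ on $X$ such that $Z\subset\LL(A_0)$ and $\ell(A+A_0)\leq(1+\epsilon)\ell(A)$, and put $a=\deg(A+A_0)$. Fix a power $q>a$ of $p$ such that
\begin{equation}\label{eq:q}
q':=q-2\sqrt{agq}-2a>q\rho/\rho' .
\end{equation}
Let $Y/k$ be the curve with function field $L^q$, which also has genus $g$. Write $x\mapsto\bar x$ for the Frobenius map $X\to Y$, and let $\Gamma\subset X\times Y$ be its graph. From now on $H$ is large in terms of these choices.

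An element $F=\sum u_i\otimes f_i$ of $\LL(A+A_0)\otimes_kL^q$ is a rational function on $X\times Y$, or equivalently on $Y_L$. Its restriction to $\Gamma$ is $F^\flat=\sum u_if_i\in L$. If $F\neq0$, then $F^\flat\neq0$ and
\begin{equation}\label{eq:orders}
|\ord_xF^\flat-q\ord_{\bar x}F|\leq a\qquad\text{for all }x\in X(k).
\end{equation}
Indeed, take the $u_i$ to be a basis with distinct orders at $x$. These orders lie in an interval of length $a<q$ that contains $0$. Hence the non-zero terms $u_if_i$ have distinct orders modulo $q$, while $\ord_{\bar x}F=\min_i\ord_{\bar x}f_i$.

\smallskip\noindent\textbf{Step 1:} \emph{Construction of $R$.} Let $B$ be an effective divisor on $Y$, disjoint from the image of $T$, of degree $\lfloor(1+\epsilon)|T|\lambda/(2q)\rfloor+g$. Riemann--Roch gives
\[2\ell(A)\ell(B)>\ell(A+A_0)\,|T|\lambda/q .\]
By linear algebra there are $F,G\in\LL(A)\otimes\LL(B)$, not both zero, such that $\ord_{\bar x}(F-\beta G)\geq\lfloor\lambda/q\rfloor$ for all $\beta\in Z$ and $x\in T_\beta$. By \eqref{eq:orders}, the function
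\[F^\flat-rG^\flat=(F-\beta G)^\flat-(r-\beta)G^\flat\]
has order at least $\lambda-q-a$ at each point of $T$. It has at most $a+q\deg B+H$ poles. If it were non-zero, we would get $(1-\epsilon)|T|\lambda/2\leq H+O(1)$, which contradicts \eqref{eq:lambda} for large $H$.

Thus $F^\flat=rG^\flat$. In particular $G\neq0$, and $R=F/G$ restricts to $r$ on $\Gamma$. Applying \eqref{eq:orders} to $F-\beta G$ and to $G$, we find that
\[\ord_{\bar x}(R-\beta)\geq m:=\lceil(\lambda-2a)/q\rceil>0\qquad(x\in T_\beta).\]
So $R$ takes $D\geq2$ distinct values on $Y_L$ and is non-constant. Put $\Delta_\beta=m\sum_{x\in T_\beta}[\bar x]$.

\smallskip\noindent\textbf{Step 2:} \emph{The degree of $R$.} Let $P_0$ and $P_\infty$ be the divisors of zeros and poles of $R$ on $X\times Y$. They are linearly equivalent, have no common component, and do not contain $\Gamma$. Their intersection number with $\{x\}\times Y$ is $n$, and with $X\times\{y\}$ it is some $n'\in[0,a]$. The corresponding numbers for $\Gamma$ are $1$ and $q$, and $\Gamma^2=q(2-2g)$. The Castelnuovo--Severi inequality and its Cauchy--Schwarz form \cite[Exercises V.1.9 and V.1.10]{Har} give
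\[0\leq P_0\cdot P_\infty\leq2nn',\qquad |P_\infty\cdot\Gamma-qn-n'|\leq\sqrt{2nn'\cdot2gq}.\]
At each point of $\Gamma$, the smaller of the local intersection numbers of $\Gamma$ with $P_0$ and with $P_\infty$ is at most that of $P_0$ with $P_\infty$. Therefore
\[H=\deg(R|_\Gamma)\geq P_\infty\cdot\Gamma-P_0\cdot P_\infty\geq nq' .\]
With \eqref{eq:lambda} and \eqref{eq:q}, this yields, for large $H$,
\[\frac{D\deg\Delta_\beta}{n}=\frac{m|T|}{n}\geq\frac{\rho'H-2a|T|}{H}\cdot\frac{q'}{q}>\rho. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dioph}]
Take $Y$, $R$ and $\Delta_\beta$ as in Proposition \ref{prop:interp}.

(1) We may assume that $Z$ meets both $U$ and its complement. After a change of coordinate on $\PP$ over a finite extension of $L$, one of the two parts of $Z$ lies in $|z|_w<1$ and the other in $|z|_w>1$. Let $\mathcal{O}$ be the discrete valuation ring of that extension at $w$; its residue field is $k$. The special fiber $Y$ of $Y\times\operatorname{Spec}\mathcal{O}$ defines an absolute value $\|\cdot\|$ on rational functions that extends $|\cdot|_w$. Replacing $z$ by $1/z$ if necessary, we may assume that $\|R\|\geq1$.

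If $|\beta|_w<1$, then $(R-\beta)/R$ restricts to $1$ on the special fiber. Hence $R^*[\beta]$ and $R^*[0]$ specialize to the same effective divisor of degree $n$ on $Y$. Each $\Delta_\beta$ is constant, so it specializes to itself. Since their supports are disjoint,
\[\sum_{\beta\in Z,\ |\beta|_w<1}\deg\Delta_\beta\leq n .\]
This sum therefore has fewer than $D/\rho$ terms.

(2) Let $\sigma$ act on $L(Y)$ through $L$. Then $R^\sigma$ has degree $n$, and $(R^\sigma)^*[\sigma\beta]\geq\Delta_\beta$ because $\Delta_\beta$ is constant. As $\sigma$ moves some $\beta$, we have $R^\sigma\neq R$. The function $R-R^\sigma$ has at most $2n$ zeros, and it vanishes along $\Delta_\beta$ whenever $\sigma\beta=\beta$. So there are fewer than $2D/\rho$ such $\beta$.
\end{proof}

The results on exponents stated in the Introduction now follow.

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $w$ be a bad place, let $(\alpha_n)$ be small, and let $\rho>1/b_w\geq2$. Theorem \ref{thm:clusters} with $b=1/\rho$ and Theorem \ref{thm:dioph}(1) show that $E(\alpha_n)\leq\rho$ for $n\gg0$. Hence
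\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}E(\alpha_n)\leq1/b_w\leq d^* .
\end{equation}
Points of exponent greater than $2$ are separable, so part (2) follows from Lemma \ref{lem:small}. The Liouville bound takes care of the finitely many exceptions in the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roth}]
All points of $\Orb$ are separable, and all but finitely many are irrational, which gives the lower bound. Let $w$ be a bad place. If $b_w=1/2$, then the upper bound follows from \eqref{eq:limsup} and Lemma \ref{lem:small}.

If $b_w<1/2$, apply Theorem \ref{thm:galois} with $\eta=\epsilon/(2+\epsilon)$. For all but finitely many $\alpha\in\Orb$, some Galois element moves a conjugate of $\alpha$ and fixes at least $2\deg(\alpha)/(2+\epsilon)$ of them. Theorem \ref{thm:dioph}(2) then gives $E(\alpha)\leq2+\epsilon$.
\end{proof}

\begin{remark}\label{rem:exact}
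If a disk contains exactly half of the conjugates of a separable $\alpha$, then Theorem \ref{thm:dioph}(1) gives $E(\alpha)=2$. For example, let $p$ be odd and $\phi=z^2+t$. Each $\phi^m$ is Eisenstein at $t$. At the infinite place its roots lie in the two disks $|z\pm\sqrt{-t}|<|t|^{1/2}$, which are exchanged by $z\mapsto-z$. So $E(\alpha)=2$ for all $\alpha\in\phi^{-m}(0)$ and all $m\geq1$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
We adapt Mahler's example. In both cases $\phi$ is additive, and the formal inverse of $\phi^m$ has the form $\sum_{i\geq0}c_iz^{q^i}$. For $N\geq1$ prime to $p$, put
\[\alpha=\sum_{i\geq0}c_it^{-Nq^i},\qquad r_n=\sum_{i\leq n}c_it^{-Nq^i}.\]
The estimates below show that the series converges in $k((1/t))$, so $\phi^m(\alpha)=t^{-N}$. Since $\phi$ is monic over $k[t]$, every valuation extending $\ord_{t=0}$ takes the value $-N/d^m$ at $\alpha$. Hence $\deg(\alpha)=d^m$, and $h(r_n)\to\infty$ by Liouville's inequality.

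(1) The only critical point is the fixed point $\infty$. The non-zero roots of $\phi$ have two different absolute values at $v$. Together with $0$ and $\infty$, two such roots give four preperiodic points with non-constant cross-ratio, so $\phi$ is not isotrivial.

The series $\sum c_iz^{q^i}$ with $c_0=1$, $c_i\in k[t]$ and $\deg c_i\leq(q^i-1)/(q-1)$ form a group under composition, and this group contains $\phi$. Therefore $h(r_n)\leq Nq^n$ and $v(\alpha-r_n)\geq(N-\frac1{q-1})q^{n+1}$, which gives the bound.

(2) The fixed point $0$ has multiplier $t$, so $\phi$ is not isotrivial. The formal inverse of $\phi$ is $\sum(-1)^it^{-(1+q+\dots+q^i)}z^{q^i}$. By induction on $m$, each $c_i$ is a polynomial in $1/t$ of degree at most $2mq^i$. So $h(r_n)\leq(N+2m)q^n$ and $v(\alpha-r_n)\geq Nq^{n+1}$, whence $E_v(\alpha)\geq qN/(N+2m)$.

Take $N=pm^2+1$. Then $\hh(\alpha)=(N+O(1))/q^m\to0$ as $m\to\infty$, and the lower bound tends to $q$. Theorem \ref{thm:bounded} supplies the matching upper bound.
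\end{proof}

\section{Proximity estimates for forward orbits}\label{sec:orbits}

Let $\lambda_v(\cdot,\cdot)$ be minus the logarithm of the chordal distance on $\PP(\CC_v)$. The argument of \cite{Sil} and \cite[\S4]{Hin} now replaces the constant $1/2$ in \cite[Theorem 4.1]{Hin} by $0$.

\begin{theorem}\label{thm:proximity}
Let $\phi\in K(z)$ be non-isotrivial of degree $d\geq2$, let $\gamma\in\PP(K)$ be non-exceptional, and let $a\in\PP(K)$ have infinite orbit. Then for every place $v$,
\[\lim_{n\to\infty}\frac{\lambda_v(\phi^n(a),\gamma)}{h(\phi^n(a))}=0 .\]
\end{theorem}

\begin{proof}
Let $e_m$ be the largest ramification index of $\phi^m$ over $\gamma$. At a bad place, the measures $d^{-m}(\phi^m)^*[\gamma]$ converge on a compact space to a measure without atoms. Hence $e_m/d^m\to0$.

Fix $m$. Factoring the equation $\phi^m(z)=\gamma$ gives
\[\lambda_v(\phi^m(x),\gamma)=\sum_{\alpha\in\phi^{-m}(\gamma)}e_{\phi^m}(\alpha)\,\lambda_v(x,\alpha)+O(1)\leq e_m\max_\alpha\lambda_v(x,\alpha)+O(1),\]
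since $x$ can be close to at most one $\alpha$. By Theorem \ref{thm:bounded}, and by Liouville's inequality when $\alpha\in\PP(K)$, there is a constant $C$, independent of $m$, such that $\max_\alpha\lambda_v(x,\alpha)\leq Ch(x)$ for all $x\in\PP(K)$ whose height is large in terms of $m$.

We have $\hh(a)>0$ by Theorem \ref{thm:baker}, and $h(\phi^n(a))=d^n\hh(a)+O(1)$. Taking $x=\phi^{n-m}(a)$, we see that the upper limit of the ratio in the theorem is at most $Ce_m/d^m$. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Let $v=\ord_\infty$ and $h_n=h(\phi^n(a))$. Then $\lambda_v(\phi^n(a),0)=h_n-\deg(a_n)$ and $\lambda_v(\phi^n(a),\infty)=h_n-\deg(b_n)$. By Theorem \ref{thm:proximity}, both degrees are asymptotic to $h_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bak} M. Baker, \emph{A finiteness theorem for canonical heights attached to rational maps over function fields}, J. Reine Angew. Math. 626 (2009), 205--233.

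\bibitem{BR} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem{CHT} A. Carney, W. Hindes and T. J. Tucker, \emph{Integral points in orbits in characteristic $p$}, arXiv:2108.03123.

\bibitem{Fab} X. Faber, \emph{Topology and geometry of the Berkovich ramification locus for rational functions}, Manuscripta Math. 142 (2013), 439--474.

\bibitem{FRL1} C. Favre and J. Rivera-Letelier, \emph{Th\'eorie ergodique des fractions rationnelles sur un corps ultram\'etrique}, Proc. Lond. Math. Soc. 100 (2010), 116--154.

\bibitem{FRL2} C. Favre and J. Rivera-Letelier, \emph{Rigidit\'e, expansion et entropie en dynamique non-archim\'edienne}, arXiv:2504.20280.

\bibitem{FIP} A. Ferraguti, P. Ingram and C. Pagano, \emph{Abelian dynamical Galois groups over global function fields}, arXiv:2609.24920.

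\bibitem{Har} R. Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem{Hin} W. Hindes, \emph{Dynamical Diophantine approximation exponents in characteristic $p$}, arXiv:2209.09182.

\bibitem{KTV} M. Kim, D. S. Thakur and J. F. Voloch, \emph{Diophantine approximation and deformation}, Bull. Soc. Math. France 128 (2000), 585--598.

\bibitem{LdM} A. Lasjaunias and B. de Mathan, \emph{Thue's theorem in positive characteristic}, J. Reine Angew. Math. 473 (1996), 195--206.

\bibitem{Mah} K. Mahler, \emph{On a theorem of Liouville in fields of positive characteristic}, Canad. J. Math. 1 (1949), 397--400.

\bibitem{Osg} C. F. Osgood, \emph{Effective bounds on the ``diophantine approximation'' of algebraic functions over fields of arbitrary characteristic and applications to differential equations}, Indag. Math. 37 (1975), 105--119.

\bibitem{Sil} J. H. Silverman, \emph{Integer points, Diophantine approximation, and iteration of rational maps}, Duke Math. J. 71 (1993), 793--829.

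\bibitem{Vol} J. F. Voloch, \emph{Diophantine approximation in characteristic $p$}, Monatsh. Math. 119 (1995), 321--325.

\bibitem{Wan} J. T.-Y. Wang, \emph{An effective Roth's theorem for function fields}, Rocky Mountain J. Math. 26 (1996), 1225--1234.

\end{thebibliography}
\end{document}
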